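# Benson–Pevtsova bundles: arbitrary shifted subgroups, reduction to Loewy length two, and the optimal subquotient bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baland and Chan proved two theorems about the bundles $\mathcal F_i(M)$ of a module of constant Jordan type. The bundles commute with restriction to linear shifted subgroups, and in rank two they can be computed on a subquotient of Loewy length at most $2i+1$. We extend the first theorem to all shifted subgroups for $i<p$, and the second to all modules. In rank two we compute $\mathcal F_1(M)$ from two subquotients of Loewy length at most two, which gives the tame reduction they sought. For a single subquotient we show that $2i+1$ is optimal when $p>2i$. This disproves their conjecture for every odd prime.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p$, and let $E$ be an elementary abelian $p$-group of rank $r\ge2$. Write
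$$A=kE=k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p),$$
with radical $J$, and put $X_\alpha=\sum\alpha_jX_j$. All modules are finite-dimensional. Unless stated otherwise, $X_j$ acts on a tensor product as $X_j\otimes1+1\otimes X_j$. For a submodule $V\subseteq M$, put $J^{-n}V=\{m:J^nm\subseteq V\}$.

On $\mathbb P^{r-1}=\operatorname{Proj}k[Y_1,\dots,Y_r]$, let $\widetilde M=M\otimes\mathcal O$ and $\theta=\sum X_jY_j$. Set
$$\mathcal K_n=\ker(\theta^n:\widetilde M\to\widetilde M(n)),\qquad \mathcal I_n=\operatorname{im}(\theta^n:\widetilde M(-n)\to\widetilde M),\qquad \mathcal C_n=\widetilde M/\mathcal I_n .$$
The sheaves of Benson and Pevtsova [BP] are
$$\mathcal F_i(M)=(\mathcal K_1\cap\mathcal I_{i-1})/(\mathcal K_1\cap\mathcal I_i),\qquad 1\le i\le p.$$
If $M$ has constant Jordan type, then $\mathcal F_i(M)$ is a vector bundle whose rank is the number of Jordan blocks of length $i$.

For $n\ge 1$, let $K^nM$ be the smallest subspace $W\subseteq M$ with $\mathcal K_n\subseteq\widetilde W$. Let $I^nM=H^0(\mathcal I_n)$, the largest subspace $W$ with $\widetilde W\subseteq\mathcal I_n$. Both are submodules. The first is the $n$th power generic kernel of [CFS, BC], and we write $K=K^1M$. If $X_\alpha^n$ has constant rank, the second is the generic image $\bigcap_{\alpha\ne0} X_\alpha^nM$ of [BC].

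### Previous results

To our knowledge, the best previous results are the following theorems of Baland and Chan [BC, Theorem 3.4, Corollaries 8.4 and 11.8]. All three assume that $M$ has constant Jordan type.

* **(BC1)** If $kE'\subseteq A$ is a shifted subgroup generated by *linear* forms in the $X_j$, and $f$ is the corresponding linear embedding, then $f^*\mathcal F_i(M)\cong\mathcal F_i(M{\downarrow}_{kE'})$.
* **(BC2)** If $r=2$, then $\mathcal F_i(M)\cong\mathcal F_i(J^{-i}K/J^{i+1}K)$. This subquotient has Loewy length at most $2i+1$.
* **(BC3)** In any rank, $\mathcal F_i(M)$ can be computed on $K^nM/I^nK^nM$ and on $K^n(M/I^nM)$, where $n=i+1$.

Even for $i=1$, the modules in (BC2) form a wild class. The stated goal of [BC, §13], left open there, is a structural invariant $G(M)$ in a tame class with $\mathcal F_1(G(M))\cong\mathcal F_1(M)$. Towards this, [BC, Conjecture 13.1] predicts that, for $r=2$, the functor $\mathcal F_1$ vanishes on every indecomposable summand of Loewy length three of $K^2M/I^2K^2M$ or $K^2(M/I^2M)$.

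### New results

A *shifted subgroup* of rank $q$ is an algebra map $\phi:k[T_1,\dots,T_q]/(T_j^p)\to A$ such that the $\phi(T_j)\in J$ are linearly independent modulo $J^2$. Their classes modulo $J^2$ determine a linear embedding $f:\mathbb P^{q-1}\to\mathbb P^{r-1}$.

**Theorem A.** *Let $\phi$ be any shifted subgroup and let $1\le i<p$. Suppose that, for $j=i-1,i,i+1$, the rank of $X_\alpha^j$ on $M$ attains its maximum over $\mathbb P^{r-1}$ at every point $\alpha$ of the image of $f$. (This is automatic for constant Jordan type.) Then, naturally in $M$,*
$$f^*\mathcal F_i(M)\cong\mathcal F_i(\phi^*M).$$
*If $q=r$, no hypothesis on $M$ is needed. If $\phi$ is linear, $i=p$ is also allowed.*

In particular, $\mathcal F_1,\dots,\mathcal F_{p-1}$ do not depend on the choice of generators of $J$. Whether bundles built from $\theta$ depend on the generators is asked in [F, Question 3.5].

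**Theorem B.** *Let $M$ be any module.*

1. *We have $I^nM=I^nK^nM\subseteq K^nM$ and $K^n(M/I^nM)=K^nM/I^nM$.*
2. *We have $\mathcal F_i(M)\cong\mathcal F_i(U/V)$ for all submodules $V\subseteq I^{i+1}M$ and $U\supseteq K^{i+1}M$.*
3. *If $r=2$, one may take $U=J^{-i}K$ and $V=J^{i+1}K$.*

Thus (BC2) and (BC3) need no hypothesis on $M$, and the two modules in (BC3) coincide.

**Theorem C.** *Let $r=2$. There are explicit functors $G^+,G^-$, defined in (6), with the following properties for every module $M$. Put $G=G^+\oplus G^-$.*

1. *Each $G^\pm(M)$ is killed by $J^2$ and is isomorphic to a subquotient of $M$.*
2. *There is a natural exact sequence $0\to\mathcal F_1(G^+M)\to\mathcal F_1(M)\to\mathcal F_1(G^-M)\to0$. It splits, so $\mathcal F_1(M)\cong\mathcal F_1(G(M))$.*
3. *We have $\mathcal F_1(M)\cong\mathcal F_1(M')$ if and only if $G(M)\cong G(M')$.*
4. *For every $i<p$ there are direct summands $N^\pm$ of $G^\pm(M\otimes A/J^i)$, functorial in $M$, with $\mathcal F_i(M)\cong\mathcal F_1(N^+\oplus N^-)$.*

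In rank two, modules killed by $J^2$ form a tame class, by Kronecker's classification of pencils. So Theorem C achieves the goal of [BC, §13], and part 3 says that $G(M)$ is exactly what $\mathcal F_1$ detects. The next theorem shows that two subquotients are necessary.

**Theorem D.** *Let $r=2$ and $p>2i$. There is a module $M$ of constant Jordan type such that every module $N$ with $J^{2i}N=0$ and $\mathcal F_i(N)\cong\mathcal F_i(M)$ satisfies $\dim N>\dim M$.*

*Hence the bound $2i+1$ cannot be lowered for a single subquotient, however it is chosen. Moreover, [BC, Conjecture 13.1] is false for every odd $p$.*

We make no claim about nonlinear $\phi$ when $i=p$, or about optimality when $p\le 2i$.

## 2. Preliminaries

Since $\mathcal K_1\cap\mathcal I_j=\theta^j\mathcal K_{j+1}(-j)$, we have
$$\mathcal F_i(M)=\theta^{i-1}\mathcal K_i(1-i)\big/\theta^i\mathcal K_{i+1}(-i)=\operatorname{im}\big(\theta^{i-1}:\mathcal K_i(1-i)\to\mathcal C_i\big).\tag{1}$$
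If a local section $w$ of $\mathcal I_{i-1}$ satisfies $\theta w=\theta^{i+1}v$, then $w-\theta^iv$ lies in $\mathcal K_1\cap\mathcal I_{i-1}$. This gives an exact sequence
$$0\to\mathcal F_i(M)\to\mathcal I_{i-1}/\mathcal I_i\xrightarrow{\ \theta\ }(\mathcal I_i/\mathcal I_{i+1})(1)\to0.\tag{2}$$

The fibre of $\mathcal C_j$ at $\alpha$ is $M/X_\alpha^jM$. So $\mathcal C_j$ is locally free on the open set where $X_\alpha^j$ has maximal rank. On that set, $\mathcal I_j$ and $\mathcal K_j$ are subbundles of $\widetilde M$ with fibres $X_\alpha^jM$ and $\ker X_\alpha^j$.

Write $M[Y]=M\otimes k[Y_1,\dots,Y_r]$. The sheaf $\mathcal F_i(M)$ is associated with the graded $A[Y]$-module
$$F_i(M)=(\ker\theta\cap\theta^{i-1}M[Y])/(\ker\theta\cap\theta^iM[Y]).$$
Also, $K^nM$ is spanned by the coefficients of the polynomials $v\in M[Y]$ with $\theta^nv=0$.

**Lemma 1.** *Let $M$ be any module and $1\le i<p$. Then* (a) *$JF_i(M)=0$, and* (b) *$JK^{i+1}M\subseteq K^iM$.*

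*Proof.* Let $\partial=\partial/\partial Y_l$ act on $M[Y]$. Since $A$ is commutative,
$$\partial(\theta^nv)=nX_l\theta^{n-1}v+\theta^n\partial v .$$

(a) An element of $F_i(M)$ is represented by $\theta^{i-1}v$ with $\theta^iv=0$. Differentiating gives $iX_l\theta^{i-1}v=-\theta^i\partial v$, and $i$ is invertible in $k$.

(b) Suppose $\theta^{i+1}v=0$. Then $\theta v$ has coefficients in $K^iM$, and hence so does its derivative $X_lv+\theta\partial v$. Differentiating $\theta^{i+1}v=0$ shows that $\theta^i$ kills $(i+1)X_lv+\theta\partial v$, so this polynomial also has coefficients in $K^iM$. Subtracting, so does $iX_lv$. ∎

Part (b) also holds for $i\ge p$, since then $K^iM=M$.

## 3. Proof of Theorem A

Extend the elements $X'_j=\phi(T_j)$ to a minimal generating set $X'_1,\dots,X'_r$ of $J$. A linear change of the $X_j$, together with the dual change of the $Y_j$, does not alter $\theta$. We may therefore assume that $X'_j\equiv X_j\pmod{J^2}$. Then $f$ is the inclusion of the subspace $Y_{q+1}=\dots=Y_r=0$.

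Put $\theta'=\sum X'_jY_j$, and use primes for objects formed with $\theta'$ in place of $\theta$.

**Step 1: $\mathcal F_i(M)\cong\mathcal F'_i(M)$ for every $M$ and every $i<p$.** Write $X'_j=\sum_lg_{jl}X_l$, where $g$ is a matrix over $A$ congruent to the identity modulo $J$. The formula
$$\sigma(Y_l)=\sum_jg_{jl}Y_j$$
defines a graded $A$-algebra automorphism of $A[Y]$ with $\sigma(\theta)=\theta'$.

The map $\tau=1\otimes\sigma$ is a $\sigma$-semilinear bijection of $M[Y]=M\otimes_AA[Y]$ with $\tau\theta=\theta'\tau$. It induces a graded $\sigma$-semilinear bijection $F_i(M)\to F'_i(M)$, natural in $M$. By Lemma 1(a), $J$ kills the source, and hence also the target. Since $\sigma(Y_l)\equiv Y_l$ modulo $JA[Y]$, this bijection is $k[Y]$-linear. This proves Step 1, and with it the case $q=r$.

**Step 2: $\mathcal C'_j$ is locally free wherever $\mathcal C_j$ is.** (Compare the invariance of maximal Jordan type in [FPS].) The automorphism of $\operatorname{Proj}A[Y]$ induced by $\sigma$ is the identity on the underlying space $\mathbb P^{r-1}$. So, at a closed point $z$, the stalks $\mathcal C_{j,z}$ and $\mathcal C'_{j,z}$ differ by twisting with an automorphism of the local ring $A\otimes\mathcal O_z$. They therefore have the same depth over this ring.

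This ring is module-finite over $\mathcal O_z$, so the two stalks also have the same depth over $\mathcal O_z$. By the Auslander–Buchsbaum formula, a nonzero finite $\mathcal O_z$-module is free exactly when it has depth $r-1$. This proves Step 2.

**Step 3: restriction.** Since $f^*\theta'=\sum_{j\le q}\phi(T_j)Y_j$, right exactness gives $f^*\mathcal C'_j=\mathcal C_j(\phi^*M)$. By Step 2 and the hypothesis, $\mathcal C'_{i-1},\mathcal C'_i,\mathcal C'_{i+1}$ are locally free near the image of $f$.

The kernel of a surjection of vector bundles is a vector bundle, and its formation commutes with pullback. Apply this first to $\mathcal C'_{j+1}\to\mathcal C'_j$ for $j=i-1,i$, whose kernel is $\mathcal I'_j/\mathcal I'_{j+1}$. Then apply it to the surjection in (2). We obtain $f^*\mathcal F'_i(M)\cong\mathcal F_i(\phi^*M)$, and Step 1 finishes the proof.

If $\phi$ is linear, we can take $\theta'=\theta$. Then only Step 3 is needed, and it is valid for $i=p$. ∎

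**Corollary 2.** *If $M$ and $N$ have constant Jordan type and $i<p$, then the group coproduct and the Lie coproduct on $A$ give isomorphic bundles $\mathcal F_i(M\otimes N)$.*

*Proof.* The two coproducts are shifted subgroups of $A\otimes A$ with the same linear part, and $f$ is the diagonal. The Jordan type of $X_\alpha\otimes1+1\otimes X_\beta$ on $M\otimes N$ is constant on the dense open set $\alpha\ne0\ne\beta$, which contains the diagonal. So Theorem A applies. ∎

## 4. Proof of Theorem B

**Part 1.** The map $\theta^n$ identifies $\mathcal I_n(M)$ with $(\widetilde M/\mathcal K_n)(-n)$. Since $\mathcal K_n\subseteq\widetilde{K^nM}$, it follows that
$$\mathcal I_n(M)/\mathcal I_n(K^nM)\cong(M/K^nM)\otimes\mathcal O(-n).$$
This sheaf has no nonzero global sections. Hence $I^nM=I^nK^nM$, and therefore
$$I^nU=I^nM\quad\text{whenever }K^nM\subseteq U\subseteq M.\tag{3}$$

Since $\widetilde{I^nM}\subseteq\mathcal I_n(K^nM)$, the preimage of $\widetilde{I^nM}(n)$ under $\theta^n$ lies between $\mathcal K_n$ and $\widetilde{K^nM}$. The quotient of this preimage by $\widetilde{I^nM}$ is $\mathcal K_n(M/I^nM)$. Thus $K^n(M/I^nM)=K^nM/I^nM$.

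**Part 2.** We have $\mathcal K_j(U)=\mathcal K_j(M)$ for $j\le i+1$. So $\mathcal F_i(U)=\mathcal F_i(M)$ by (1).

By (3), $\widetilde V\subseteq\mathcal I_{i+1}(U)$. Hence $\mathcal I_j(U/V)=\mathcal I_j(U)/\widetilde V$ for $j\le i+1$, and (2) gives $\mathcal F_i(U)\cong\mathcal F_i(U/V)$.

**Part 3.** From now on $r=2$. We write $x,y$ for $X_1,X_2$, and $\theta=sx+ty$. Lemma 1(b) gives $K^{i+1}M\subseteq J^{-i}K$. For the other inclusion we use the equal images property of $K$, due to [CFS], in the form
$$\mathcal I_1(K)=\widetilde{JK}.\tag{4}$$

Here is a short proof. The sheaf $\mathcal I_1(K)$ is a subsheaf of $\widetilde K$ and a quotient of $\widetilde K(-1)$. By Grothendieck's splitting theorem it is a sum of copies of $\mathcal O$ and $\mathcal O(-1)$. A summand $\mathcal O(-1)$ would give a nonzero map $\widetilde K\to\mathcal O$ vanishing on $\mathcal K_1$, contrary to the minimality of $K$. So $\mathcal I_1(K)=\widetilde W$ for a subspace $W\subseteq JK$. Taking coefficients in $\theta m=s\,xm+t\,ym$, for $m\in K$, gives $W=JK$.

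As $\theta$ commutes with $J$, induction gives $\mathcal I_n(K)=\widetilde{J^nK}$. Hence $J^{i+1}K\subseteq I^{i+1}M$. ∎

**Remark.** [BC, Question 12.2] asks whether $K^nM/I^mK^nM\cong K^n(M/I^mM)$, at least for constant Jordan type. Part 1 gives a positive answer when $n=m$. In general the answer is negative.

For $p$ odd, take the seven-dimensional module of [BC, Example 12.3]. It has basis $a,b_1,\dots,b_4,c_1,c_2$ and nonzero products
$$xa=b_2,\qquad ya=b_3,\qquad yb_1=xb_2=c_1,\qquad yb_3=xb_4=c_2.$$
It has constant Jordan type $[3][2][1]^2$. The submodule $K^2M$ is spanned by the $b_j$ and $c_j$, and $I^1M=I^1K^2M=\langle c_1,c_2\rangle$. For $(n,m)=(2,1)$ the two sides have dimensions $4$ and $5$.

## 5. Proof of Theorem C

### Pencils and sheaves

Call $N=N_0\oplus N_1$ a *pencil* if $x$ and $y$ map $N_0$ to $N_1$ and kill $N_1$. For a pencil,
$$\mathcal F_1(N)=\ker\big(\widetilde N_0\to\widetilde N_1(1)\big)\oplus\operatorname{coker}\big(\widetilde N_0(-1)\to\widetilde N_1\big).\tag{5}$$

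We recall the classical Kronecker–Beilinson construction. Let $\mathcal F$ be a coherent sheaf on $\mathbb P^1$. It is a direct sum of a torsion sheaf and line bundles. Let $\mathcal F^+$ be the common kernel of all maps $\mathcal F\to\mathcal O$. This is the sum of the torsion and the line bundles of positive degree. Put $\mathcal F^-=\mathcal F/\mathcal F^+$, so that $\mathcal F\cong\mathcal F^+\oplus\mathcal F^-$.

For any coherent sheaf $\mathcal E$, the kernel of the evaluation map $H^0(\mathcal E)\otimes\mathcal O\to\mathcal E$ has $H^0=H^1=0$. It is therefore a sum of copies of $\mathcal O(-1)$. Applying this to $\mathcal F^+$ and to the dual of $\mathcal F^-$ gives canonical exact sequences
$$0\to\widetilde N_0(-1)\to H^0(\mathcal F^+)\otimes\mathcal O\to\mathcal F^+\to0,$$
$$0\to\mathcal F^-\to\operatorname{Hom}(\mathcal F,\mathcal O)^*\otimes\mathcal O\to\widetilde N_1(1)\to0.$$
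Writing the matrix of linear forms in each sequence as $sx+ty$ defines pencils $\Gamma^+(\mathcal F)$ and $\Gamma^-(\mathcal F)$. The functors $\Gamma^\pm$ are additive, and $\mathcal F_1(\Gamma^\pm\mathcal F)=\mathcal F^\pm$ by (5).

We shall show that $\Gamma^\pm(\mathcal F_1M)$ occur inside $M$, with the given action of $x$ and $y$.

### The functors $G^\pm$

Let $Q$ be the smallest subspace of $M$ with $\mathcal K_1\cap\mathcal I_1\subseteq\widetilde Q$. Let $P$ be the largest subspace with $\widetilde P\subseteq\mathcal K_1+\mathcal I_1$. These are submodules, functorial in $M$. For constant Jordan type they are
$$Q=\sum_{\alpha\ne0}(\ker X_\alpha\cap X_\alpha M),\qquad P=\bigcap_{\alpha\ne0}(\ker X_\alpha+X_\alpha M).$$
By definition $Q\subseteq K$. By (4), $JK\subseteq P$, so $U:=J^{-1}P$ contains $K$. Define pencils
$$G^+(M)=U/K\ \oplus\ JU/JK,\qquad G^-(M)=K/Q\ \oplus\ JK/JQ,\tag{6}$$
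where $x$ and $y$ map the first summand to the second by their action on $M$.

**Proposition 3.** *We have $JK\subseteq Q$ and $JU\subseteq K$. There are natural isomorphisms $G^\pm(M)\cong\Gamma^\pm(\mathcal F_1M)$.*

*Proof.* Put $\mathcal F=\mathcal F_1(M)$. By (4) and the inclusion $\mathcal K_1\subseteq\widetilde K$, the following sequences are exact:
$$0\to\mathcal K_1\to\widetilde K\xrightarrow{\theta}\widetilde{JK}(1)\to0,\tag{7}$$
$$0\to\widetilde{M/K}(-1)\xrightarrow{\theta}\widetilde{M/JK}\to\mathcal C_1\to0.\tag{8}$$

*The negative part.* Lemma 1(a) gives $J\mathcal K_1\subseteq\mathcal K_1\cap\mathcal I_1\subseteq\widetilde Q$. Hence $JK\subseteq Q$.

Since $\mathcal O(-1)$ has no cohomology, (7) gives $\operatorname{Hom}(\mathcal K_1,\mathcal O)=K^*$. Thus $\operatorname{Hom}(\mathcal F,\mathcal O)=(K/Q)^*$. The canonical map $\mathcal F\to\operatorname{Hom}(\mathcal F,\mathcal O)^*\otimes\mathcal O$ is therefore the map $\mathcal F\to\widetilde{K/Q}$ induced by inclusion. By (7), $\theta$ identifies its cokernel with $\widetilde{JK}(1)/\theta\widetilde Q$.

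This cokernel is a sum of copies of $\mathcal O(1)$, and maps between such sums are constant matrices. So $\theta\widetilde Q=\widetilde W(1)$ for a subspace $W$. Taking coefficients gives $W=JQ$. Hence $\Gamma^-(\mathcal F)$ is the pencil $\theta:\widetilde{K/Q}\to\widetilde{JK/JQ}(1)$, which is $G^-(M)$.

*The positive part.* By (8), $H^0(\mathcal C_1)=M/JK$. Since $\mathcal F=(\mathcal K_1+\mathcal I_1)/\mathcal I_1$, we get $H^0(\mathcal F)=P/JK$. Lemma 1(a) now gives $JP\subseteq JK$. The injectivity in (8) then forces $P\subseteq K$. Hence $JU\subseteq K$.

By (8), the kernel of the evaluation map $\widetilde{P/JK}\to\mathcal F$ is identified with the preimage of $\widetilde{P/JK}$ in $\widetilde{M/K}(-1)$. This kernel is a sum of copies of $\mathcal O(-1)$, so it equals $\widetilde W(-1)$ for a subspace $W\subseteq M/K$. The class of $m$ lies in $W$ exactly when $xm,ym\in P$. Thus $W=U/K$.

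It follows that the subsheaf of $\mathcal F$ generated by global sections is the direct sum of a trivial bundle and
$$\mathcal E=\operatorname{coker}\big(\theta:\widetilde{U/K}(-1)\hookrightarrow\widetilde{JU/JK}\big).$$
Since $JU=xU+yU$, we have $\operatorname{Hom}(\mathcal E,\mathcal O)=0$. Therefore $\mathcal E=\mathcal F^+$. The displayed presentation gives $H^0(\mathcal E)=JU/JK$, so it is the evaluation sequence of $\mathcal F^+$. Hence $\Gamma^+(\mathcal F)=G^+(M)$. ∎

### Parts 1–3

Suppose $V,W$ are submodules with $JW\subseteq V\subseteq W$. Choose vector space complements along the chain $JV\subseteq JW\subseteq V\subseteq W$. This exhibits $W/JV$ as the direct sum of the pencil $W/V\oplus JW/JV$ and the semisimple module $V/JW$.

By Proposition 3 this applies to $(W,V)=(U,K)$ and to $(K,Q)$. So $G^+(M)$ and $G^-(M)$ are isomorphic to direct summands of $U/JK$ and $K/JQ$. This proves part 1.

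Part 2 is the split sequence $0\to\mathcal F^+\to\mathcal F\to\mathcal F^-\to0$. Part 3 follows from part 2 and Proposition 3.

### Part 4

Put $T=A/J^i$. It suffices to show that $\mathcal F_i(M)$ is naturally a direct summand of $\mathcal F_1(M\otimes T)$. We can then take $N^\pm=\Gamma^\pm(\mathcal F_iM)$. (Compare the tensor product formula for $\mathcal F_1$ in [B].)

For a sheaf $\mathcal V$ with an operator $\Theta:\mathcal V\to\mathcal V(1)$, put
$$\mathcal H(\mathcal V)=\operatorname{im}\big(\ker\Theta\to\mathcal V/\Theta\mathcal V(-1)\big).$$
This construction is local and additive, and $\mathcal H(\widetilde M\otimes\widetilde T)=\mathcal F_1(M\otimes T)$.

Let $\mathcal B\subseteq\widetilde T$ be generated by $1$ under $\theta$. On the chart $s\ne0$, trivialise $\mathcal O(1)$ by $s$ and put $v=x+(t/s)y\in\widetilde T$. There $\widetilde T=\mathcal O[v,y]/(v,y)^i$ and $\mathcal B=\mathcal O[v]/(v^i)$.

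On $\widetilde M\otimes\mathcal B$ the operator is $\theta+v$. The inclusion of $\widetilde M\otimes1$ identifies its cokernel with $\mathcal C_i(M)$. Its kernel consists of the sections
$$\sum_{a=0}^{i-1}\theta^{i-1-a}m\otimes(-v)^a\qquad\text{with }\theta^im=0.$$
Such a section maps to $i\theta^{i-1}m\in\mathcal C_i(M)$, which is $i$ times its constant term. The same holds on the chart $t\neq0$. By (1), $\mathcal H(\widetilde M\otimes\mathcal B)=\mathcal F_i(M)$.

On $s\ne0$, the substitution $v\mapsto v$, $y\mapsto0$ is a retraction $\widetilde T\to\mathcal B$ commuting with $\theta$. On $t\ne0$, use the analogous retraction with $x\mapsto0$. On the overlap, their difference has image in $v\mathcal B$. It therefore sends kernel sections to kernel sections with zero constant term, and so induces zero on $\mathcal H$.

The two induced maps thus glue to a retraction of $\mathcal F_i(M)\to\mathcal F_1(M\otimes T)$, natural in $M$. ∎

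## 6. Proof of Theorem D

For a coherent sheaf $\mathcal F$ on $\mathbb P^1$, put
$$\nu(\mathcal F)=h^0(\mathcal F(i-2))+h^1(\mathcal F(-1)).$$
We bound $\nu(\mathcal F_iN)/\dim N$ for modules of Loewy length at most $2i$, and then construct modules that exceed the bound.

### Two lemmas

**Lemma 4.** *If $N$ is any module with $J^\lambda N=0$, then $\nu(\mathcal F_iN)\le(1-1/\lambda)\dim N$.*

*Proof.* Let $\rho_j$ be the rank of $\mathcal I_j=\mathcal I_j(N)$, and put $\mathcal F=\mathcal F_i(N)$. The sheaf $(\mathcal I_{i-1}/\mathcal I_i)(i-2)$ is a quotient of $\widetilde N(-1)$, so its $H^1$ vanishes. By (2),
$$h^0(\mathcal F(i-2))\le\chi(\mathcal I_{i-1}(i-2))-\chi(\mathcal I_i(i-2)).$$

The sheaf $\mathcal E=\mathcal K_1\cap\mathcal I_{i-1}\subseteq\widetilde N$ surjects onto $\mathcal F$ and has $H^0(\mathcal E(-1))=0$. It is the kernel of the surjection $\mathcal I_{i-1}\to\mathcal I_i(1)$. Hence
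$$h^1(\mathcal F(-1))\le-\chi(\mathcal E(-1))=\chi(\mathcal I_i)-\chi(\mathcal I_{i-1}(-1)).$$

Adding the two inequalities gives
$$\nu(\mathcal F)\le(i-1)\rho_{i-1}-(i-2)\rho_i=\sum_{\ell\ge i}(\ell-1)a_\ell,$$
where $a_\ell$ is the number of blocks of length $\ell$ of a general $X_\alpha$. Finally, $a_\ell=0$ for $\ell>\lambda$, and $\sum\ell a_\ell=\dim N$. ∎

**Lemma 5.** *Let $p>2i$, $0\le j\le i+1$ and $0\le e<\ell$. In $k[\xi,\eta]/(\xi^\ell,\eta^{i+1})$, the element $\xi^e\eta^i$ is a multiple of $(\xi+\eta)^j$ if and only if*
$$e+\max(0,\,e+i+1-\ell)\ge j.$$

*Proof.* If $e\ge j$, both conditions hold, because $\xi^e\eta^i=(\xi+\eta)^e\eta^i$. So let $e<j$. Then $d=e+i\le2i<p$.

Identify forms of degree $d$ with polynomials in $\xi$ of degree at most $d$, by setting $\eta=1$. The ideal $(\xi^\ell,\eta^{i+1})$ corresponds to the span of the $\xi^c$ with $c$ in
$$Z=\{0,\dots,e-1\}\cup\{\ell,\dots,d\}.$$

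The annihilator of the multiples of $(\xi+1)^j$ is spanned by the first $j$ Taylor coefficients at $-1$. Since $j\le p$, it consists of the functionals $\xi^c\mapsto(-1)^cg(c)$, with $g$ a polynomial of degree less than $j$.

So the divisibility holds exactly when every such $g$ vanishing on $Z$ also vanishes at $e$. The integers $0,\dots,d$ are distinct in $k$, and $e\notin Z$. Hence this happens exactly when $|Z|\ge j$, which is the stated inequality. ∎

### The modules

Fix $i$ and $p>2i$. Let $R=k[x,y]$, $\mathfrak m=(x,y)$ and $n\ge2i$. Below, $O(1)$ denotes a quantity bounded independently of $n$. Put
$$L=\mathfrak m^{n-1}/\mathfrak m^{n+2i}=\bigoplus_{c=0}^{2i}L_c,\qquad L_c=R_{n-1+c},$$
and set $L_c=0$ for $c<0$. We call $c$ the degree of an element of $L_c$.

Let $H\subseteq L$ be the submodule generated by $x^n,y^n\in L_1$. Since $n\ge2i$, we have $H\cong(R/\mathfrak m^{2i})^2$. Let $D=\operatorname{Hom}_k(R/\mathfrak m^{i+1},k)$, with socle $k\epsilon$. All these modules have Loewy length at most $p$, so they are $A$-modules. Define
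$$M=L\otimes\epsilon+H\otimes D\ \subseteq\ L\otimes D.$$

Identify $L$ with $L\otimes\epsilon$. The quotient
$$B=M/L\cong(R/\mathfrak m^{2i})^2\otimes(D/k\epsilon)$$
does not depend on $n$. It has constant Jordan type, because it carries a compatible action of $GL_2$. Also,
$$\dim M=(2i+1)n+O(1).\tag{9}$$

**Step 1: $M$ has constant Jordan type.** Let $u,z$ be a basis of $R_1$, and choose $h\in\{x^n,y^n\}$ not divisible by $u$. Coprimality and a dimension count give $L_c=hR_{c-1}\oplus u^cL_0$. Thus, as $k[u]$-modules,
$$L=Rh\oplus L',\qquad H=Rh\oplus(H\cap L'),\qquad\text{where }L'=k[u]L_0.$$

The summand $L'$ consists of $n$ Jordan blocks starting in degree $a=0$. The summand $Rh$ has one block starting in each degree $a=1,\dots,2i$, generated by $z^{a-1}h$. A block starting in degree $a$ has length $2i+1-a$.

Moreover, $H\cap L'=\bigoplus_c u^cW_c$ for a flag $W_0\subseteq W_1\subseteq\dots\subseteq W_{2i}$ in $L_0$ with $\dim W_c=c$. So the isomorphism type of the pair of $k[u]$-modules $H\subseteq L$ is independent of $u$. By $GL_2$-symmetry, so is that of the pair $k\epsilon\subseteq D$. These two pairs determine $M$ as a $k[u]$-module.

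**Step 2: the intersections $u^jM\cap L$.** Put
$$e(j,c)=\max\big(0,\ j-\max(0,c-i)\big).$$
We claim that, for $0\le j\le i+1$,
$$u^jM\cap L=\bigoplus_{c=0}^{2i}u^{e(j,c)}L_{c-e(j,c)}.\tag{10}$$

As a $k[u]$-module, $D$ has a direct summand that is a block of length $i+1$ with socle $k\epsilon$. Let $\beta$ be one of the blocks from Step 1, generated by $b$ in degree $a$. Apply Lemma 5 with $\ell=2i+1-a$. It shows that $u^eb\otimes\epsilon$ lies in $u^j(\beta\otimes D)$ exactly when $e\ge e(j,a+e)$. So the right side of (10) equals $u^j(L\otimes D)\cap L$, and it contains the left side.

For the reverse inclusion, consider the two kinds of block. If $\beta\subseteq Rh$, then $\beta\otimes D\subseteq M$, so the elements in question lie in $u^jM$. If $\beta\subseteq L'$, then $a=0$ and the condition reads $e+\max(0,e-i)\ge j$. As $j\le i+1$, this forces $e\ge j$, so $u^eb\in u^jL$ already. This proves (10).

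**Step 3: the bundle $\mathcal F_i(M)$.** Let $\mathcal L(e,c)\subseteq\widetilde L_c$ be the image of $\theta^e:\widetilde L_{c-e}(-e)\to\widetilde L_c$. This map is injective on every fibre. For $0\le e<c$, the quotient $\mathcal L(e,c)/\mathcal L(e+1,c)$ is therefore a line bundle of degree
$$-e(n+c-e)+(e+1)(n+c-e-1)=n+O(1).$$

Put $\mathcal A_j=\mathcal I_j(M)\cap\widetilde L$. This is the kernel of the surjection of vector bundles $\mathcal I_j(M)\to\mathcal I_j(B)$. It is thus a subbundle with fibres $u^jM\cap L$. Subbundles with the same fibres coincide, so (10) gives
$$\mathcal A_j=\bigoplus_c\mathcal L(e(j,c),c)\qquad(j\le i+1).$$
Consequently,
$$\mathcal A_{i-1}/\mathcal A_i=\mathcal L(i-1,i-1)\oplus\bigoplus_{c=i}^{2i-1}\frac{\mathcal L(2i-1-c,\,c)}{\mathcal L(2i-c,\,c)},$$
$$\mathcal A_i/\mathcal A_{i+1}=\mathcal L(i,i)\oplus\bigoplus_{c=i+1}^{2i}\frac{\mathcal L(2i-c,\,c)}{\mathcal L(2i+1-c,\,c)}.$$

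Consider $\theta:\mathcal A_{i-1}/\mathcal A_i\to(\mathcal A_i/\mathcal A_{i+1})(1)$. It maps $\mathcal L(i-1,i-1)$ isomorphically onto $\mathcal L(i,i)(1)$. It kills the other summands, because for $i\le c\le2i-1$ we have
$$\theta\,\mathcal L(2i-1-c,\,c)=\mathcal L(2i-c,\,c+1)(1)\subseteq\mathcal A_{i+1}(1).$$
So its kernel $\mathcal P$ and its cokernel $\mathcal P'$ are each a sum of $i$ line bundles of degree $n+O(1)$.

For $j=i-1,i$ there are exact sequences
$$0\to\mathcal A_j/\mathcal A_{j+1}\to\mathcal I_j(M)/\mathcal I_{j+1}(M)\to\mathcal I_j(B)/\mathcal I_{j+1}(B)\to0.$$
The operator $\theta$ maps the first to the twist of the second. The snake lemma and (2) give an exact sequence
$$0\to\mathcal P\to\mathcal F_i(M)\to\mathcal F_i(B)\to\mathcal P'\to0.\tag{11}$$

**Step 4: counting dimensions.** Put $\mathcal F=\mathcal F_i(M)$. Because $\mathcal F$ contains $\mathcal P$, both $h^0(\mathcal F(i-2))$ and $h^0(\mathcal F(-1))$ are at least $in-O(1)$. Because $B$ does not depend on $n$, (11) gives $\chi(\mathcal F(-1))=O(1)$. Hence $h^1(\mathcal F(-1))\ge in-O(1)$, and
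$$\nu(\mathcal F)\ge2in-O(1).$$

Suppose that $J^{2i}N=0$ and $\mathcal F_i(N)\cong\mathcal F$. Lemma 4 gives
$$\dim N\ \ge\ \frac{2i}{2i-1}\,\nu(\mathcal F)\ \ge\ \Big(2i+1+\frac1{2i-1}\Big)n-O(1).$$
By (9), this exceeds $\dim M$ when $n$ is large. This proves the first assertion of Theorem D, and hence the optimality of $2i+1$.

**Step 5: the conjecture.** Take $i=1$, $p$ odd and $n$ large. By Theorem B, both modules in [BC, Conjecture 13.1] equal $K^2M/I^2M$. This module has Loewy length at most three and has the same $\mathcal F_1$ as $M$.

If the conjecture held, we could delete its indecomposable summands of Loewy length three without changing $\mathcal F_1$. The result would be a subquotient of $M$ killed by $J^2$, contradicting Step 4. ∎

**Remark.** The conjecture itself already fails in dimension eight, for every odd $p$. Let $M=M_0\oplus M_1\oplus M_2$ be graded, with bases $\{a_1,a_2\}$, $\{xa_1,ya_1,xa_2,ya_2\}$ and $\{c_1,c_2\}$. Define the quadratic products by
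$$\theta^2a_1=s(sc_1+tc_2),\qquad\theta^2a_2=t(sc_1+tc_2).$$
The partial derivatives of these expressions span $M_2$ at every point, so $X_\alpha M_1=M_2$. Thus $X_\alpha$ has rank $4$ and $X_\alpha^2$ has rank $1$, and $M$ has constant Jordan type $[3][2]^2[1]$. In particular, $\mathcal F_1(M)\ne0$. The formulas also give $K^2M=M$ and $I^2M=0$.

If $M$ decomposed, then $\theta^2$, having rank one, would vanish on a nonzero summand. But $\theta^2$ kills no element of $M\setminus JM$. So $M$ is indecomposable of Loewy length three.
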